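\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathbb{F}}

\title{A short proof of the periodicity theorem\\ for Hankel continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words and phrases.} Hankel determinant, Hankel continued fraction, quadratic power series, finite field, periodicity.
\emph{2020 Mathematics Subject Classification.} 11A55, 11B50, 11B85, 11C20.}}

\begin{abstract}
Han proved that a power series over $\K_p$ satisfying a quadratic equation of one of four types has an ultimately periodic Hankel continued fraction and an ultimately periodic sequence of Hankel determinants. We give a short self-contained proof, valid for every finite field and every nontrivial equation of degree at most two. It treats all equations and all characteristics alike. It uses no square roots, no appeal to Lagrange's theorem, and no product formula for the determinants.
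\end{abstract}

\section{Introduction}

Consider a power series $F=a_0+a_1x+a_2x^2+\cdots$ with coefficients in a field $\K$. Its \emph{Hankel determinants} are
\[
H_0(F)=1,\qquad H_n(F)=\det(a_{i+j})_{0\le i,j<n}\quad(n\ge1),
\]
and we write $H(F)$ for the sequence $(H_n(F))_{n\ge0}$.

Knowing which of these determinants vanish has arithmetic consequences. For the Thue--Morse sequence none does \cite{APWW}, and from this Bugeaud \cite{Bu11} obtained the irrationality exponent of the Thue--Morse--Mahler numbers. To handle series for which some determinants are zero, Han \cite{Ha16} introduced the Hankel continued fraction, recalled in Section~2. His main result is a periodicity theorem for quadratic series, which was applied to irrationality exponents in \cite{BHWY}. We prove it in the following form.

\begin{theorem}\label{main}
Let $\K$ be a finite field. Suppose that $F\in\K[[x]]$ satisfies
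\begin{equation}\label{quad}
A(x)+B(x)F+C(x)F^2=0,
\end{equation}
where $A,B,C\in\K[x]$ are not all zero. Then $F$ has a Hankel continued fraction, and both this fraction and the sequence $H(F)$ are ultimately periodic.
\end{theorem}

As in \cite{Ha16}, a terminating fraction counts as ultimately periodic. Theorem~1.1 of \cite{Ha16} assumes that $\K=\K_p$ and that $(A,B,C)$ meets one of four conditions. Each of them includes $B(0)=1$ or $C(0)=1$, so Theorem~\ref{main} contains all four cases.

Han's proof follows the equation along the continued fraction. It treats the four cases separately, with three sets of transformation formulas. It then writes each nonzero determinant as a product of powers of the coefficients of the fraction, and compares these products across a period \cite[Theorem~2.1 and Lemma~3.4]{Ha16}. A second route is available. Han and Pedon \cite{HP25} showed how to pass between Hankel continued fractions and Artin's regular continued fractions \cite{Ar24}. One can therefore quote the function field analogue of Lagrange's theorem (see \cite[Theorem~2.1.18]{Ma17}), as is done for a family of series in \cite[Part~X]{Ha26}. This leaves the finiteness argument inside the quoted theorem, and the periodicity of the determinants still has to be deduced.

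Our proof uses only one step $F\mapsto TF$ of the expansion, written in the variable $z=1/x$. There are two main simplifications. First, the series that satisfy some equation with coefficients of degree at most $d$ in $z$ form a finite set, and $T$ maps this set into itself. The degree bounds are read from the equations themselves, so there is no normalization to maintain and no divisibility to check. Second, the determinants are never evaluated. We show instead that infinitely many shifts of $H(F)$ lie in one finite set of sequences, so that two of them are equal.

Several ingredients come from earlier work. Applying the pigeonhole principle to the equations of the tails is Lagrange's idea. The map $T$ is Artin's continued fraction map, rescaled to make the partial quotients monic. Lemma~\ref{stable} is the degree bound of \cite[Lemma~3.2]{Ha16} for Hankel fractions, freed from its side conditions. Lemma~\ref{shift} is \cite[Lemma~2.2]{Ha16}, of which equivalent forms appear in \cite{AW02,SX08,HT12,Ci13}; see \cite{HY26} for the history. Like Han, we prove it by triangular transformations, but we apply them to series, so that no identity has to be checked entry by entry. None of these results is assumed below.

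Section~2 describes the map $T$, and Section~3 proves Theorem~\ref{main}. Section~4 is an illustration and is not part of the proof.

\section{Hankel continued fractions and their tails}

In this section the field $\K$ is arbitrary.

\begin{definition}[\cite{Ha16}]
A \emph{Hankel continued fraction}, or \emph{$H$-fraction}, is a finite or infinite expression
\begin{equation}\label{hfrac}
\cfrac{v_0x^{k_0}}{1+u_1(x)x-\cfrac{v_1x^{k_0+k_1+2}}{1+u_2(x)x-\cfrac{v_2x^{k_1+k_2+2}}{1+u_3(x)x-\cdots}}}
\end{equation}
with $v_j\in\K^\times$, integers $k_j\ge0$, and polynomials $u_{j+1}(x)$ of degree at most $k_j$. The empty fraction has value $0$.
\end{definition}

Put $z=1/x$. Each Laurent series $\varphi\in\K((x))$ splits uniquely as
\[
\varphi=[\varphi]+\{\varphi\},\qquad [\varphi]\in\K[z],\quad \{\varphi\}\in x\K[[x]].
\]
The symbol $\deg\varphi$ always denotes the largest exponent of $z$ in $\varphi$, with $\deg0=-\infty$. For power series $F$ and $G$ we write $f=xF$ and $g=xG$. These have negative degree.

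Let $F\ne0$, and let $vx^m$ be the first nonzero term of $f$, so that $m\ge1$. Set $P=[v/f]$ and $g=-\{v/f\}$. Then
\begin{equation}\label{step}
f\cdot(P-g)=v,\qquad P\in\K[z]\text{ monic},\qquad \deg P=m=-\deg f.
\end{equation}
We call the power series $G=g/x$ the \emph{tail} of $F$ and denote it by $TF$. We also put $T0=0$.

\begin{proposition}\label{expand}
Every power series $F$ has exactly one $H$-fraction. Its data $(v_j,k_j,u_{j+1})$ depend only on $T^jF$, and it terminates when $T^jF=0$.
\end{proposition}

\begin{proof}
Put $k=m-1$ and $x^mP=1+u(x)x$. Monic polynomials $P$ of degree $m$ in $z$ correspond in this way to polynomials $u$ of degree at most $k$ in $x$, and \eqref{step} becomes
\begin{equation}\label{level}
F=\frac{vx^k}{1+u(x)x-x^{k+2}G}.
\end{equation}
A nonzero $F$ has only one representation of this form: $vx^k$ must be its first term, and $v/f$ splits in only one way. Iterating \eqref{level} produces \eqref{hfrac}.

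Changing $G$ by $O(x^\ell)$ changes the right side of \eqref{level} by $O(x^{\ell+2})$. Hence every $H$-fraction converges, and the one just constructed converges to $F$. Uniqueness follows level by level from that of \eqref{level}.
\end{proof}

\begin{lemma}\label{shift}
Let $F\ne0$, with $v$ and $m$ as in \eqref{step}. For all $n\ge0$,
\begin{equation}\label{det}
H_{n+m}(F)=(-1)^{m(m-1)/2}\,v^{n+m}H_n(TF).
\end{equation}
\end{lemma}

\begin{proof}
Represent a series in $x\K[[x]]$ by the row of its coefficients of $x,x^2,\dots,x^{n+m}$. The Hankel matrix of $F$ of order $n+m$ then has the rows $\{z^if\}$, for $0\le i<n+m$. For $i<m$ these are simply $z^if$.

For $0\le i<n$, the polynomial $Q_i=z^iP-[z^ig]$ is monic of degree $m+i$. So $\{Q_if\}$ is the row $\{z^{m+i}f\}$ plus a linear combination of earlier rows. Multiplying \eqref{step} by $z^i$ gives $Q_if=vz^i+f\{z^ig\}$, whence $\{Q_if\}=f\{z^ig\}$. Without changing the determinant, we may therefore take the rows to be
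\[
f,\ zf,\ \dots,\ z^{m-1}f,\qquad f\{g\},\ f\{zg\},\ \dots,\ f\{z^{n-1}g\}.
\]
Now multiply all of them by $vx^m/f=1+O(x)$. This is a unitriangular operation on the columns, and it gives the rows
\[
vx^m,\ vx^{m-1},\ \dots,\ vx,\qquad vx^m\{g\},\ vx^m\{zg\},\ \dots,\ vx^m\{z^{n-1}g\}.
\]
They form $v$ times a block diagonal matrix. The first block is the identity matrix of order $m$ with its rows reversed. The second is the Hankel matrix of $G=TF$ of order $n$.
\end{proof}

\section{The two periodicities}

From now on $\K$ is finite. Let $E_d$ be the set of all $F\in\K[[x]]$ such that $f=xF$ satisfies an equation
\begin{equation}\label{LMN}
L+Mf+Nf^2=0,
\end{equation}
where $L,M,N\in\K[z]$ have degree at most $d$ and are not all zero. There are finitely many such equations, and each has at most two roots in the field $\K((x))$. Thus $E_d$ is finite.

\begin{lemma}\label{stable}
If $F\in E_d$, then $TF\in E_d$.
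\end{lemma}

\begin{proof}
We may assume that $F\neq0$. Multiplying \eqref{LMN} by $(P-g)^2$ and using \eqref{step}, we get $L^*+M^*g+N^*g^2=0$, where
\begin{equation}\label{star}
N^*=L,\qquad M^*=-2LP-vM,\qquad L^*=LP^2+vMP+v^2N.
\end{equation}
These polynomials are not all zero, for otherwise $L$, $M$ and $N$ would vanish in turn. The old equation gives
\[
\deg(LP)=\deg(L/f)=\deg(M+Nf)\le d,
\]
so $M^*$ and $N^*$ have degree at most $d$. The new equation then gives
\[
\deg L^*=\deg(M^*g+N^*g^2)\le d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Substitute $F=zf$ in \eqref{quad} and multiply by a large power of $z$. This shows that $F\in E_d$ for some $d$. Since $T$ maps the finite set $E_d$ into itself, the sequence $F,TF,T^2F,\dots$ is ultimately periodic. By Proposition~\ref{expand}, so is the $H$-fraction of $F$.

For the determinants, consider the finite set of sequences
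\[
S=\bigl\{\,(\alpha\beta^nH_n(G))_{n\ge0}\ :\ G\in E_d,\ \alpha\in\K,\ \beta\in\K^\times\bigr\}.
\]
\emph{From any member of $S$ one can delete a positive number of initial terms and obtain a member of $S$.} Indeed, if $G\ne0$, let $vx^m$ be the first nonzero term of $xG$. By Lemma~\ref{shift}, deleting $m$ terms leaves
\[
\bigl(\alpha'(\beta v)^nH_n(TG)\bigr)_{n\ge0},\qquad \alpha'=(-1)^{m(m-1)/2}\alpha(\beta v)^m,
\]
which lies in $S$ by Lemma~\ref{stable}. If $G=0$, deleting one term leaves the zero sequence, which also lies in $S$.

Since $H(F)\in S$, it follows that $(H_{n+s}(F))_{n\ge0}\in S$ for infinitely many $s$. As $S$ is finite, two values $s<t$ give the same sequence. Thus $H_{n+s}(F)=H_{n+t}(F)$ for all $n\ge0$.
\end{proof}

The companion result \cite[Theorem~3.5]{Ha16} follows by a substitution. It concerns \emph{super $1$-fractions}, which are defined as in \eqref{hfrac}, but with exponents $k_{j-1}+k_j+1$ and with $u_{j+1}$ of degree less than $k_j$. Every power series has exactly one such expansion, by the proof of Proposition~\ref{expand} applied to the splitting $vx^k/F=1+u(x)x-x^{k+1}G$.

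\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, the super $1$-fraction of $F$ is ultimately periodic.
\end{corollary}

\begin{proof}
Replacing $x$ by $x^2$ turns this fraction into the $H$-fraction of $F(x^2)$, with data $(v_j,\,2k_j,\,xu_{j+1}(x^2))$. Theorem~\ref{main} applies to $F(x^2)$.
\end{proof}

\section{Application to the paperfolding sequence}

We illustrate the proof by recovering the parities of the Hankel determinants of the regular paperfolding sequence. They were determined by Guo, Wu and Wen \cite{GWW}, and again in \cite[Corollary~4.1]{Ha16}. Here $\K=\K_2$ and
\[
f=xF=\sum_{n\ge0}\frac{x^{2^n}}{1-x^{2^{n+2}}}.
\]
Squaring shifts the summation index, so $f+f^2=x/(1+x^4)$, that is,
\[
z^3+(z^4+1)f+(z^4+1)f^2=0.
\]
Over $\K_2$ the formulas \eqref{star} leave $M=z^4+1$ unchanged. At the first step $f=x+x^2+\cdots$ gives $P=z+1$. At the later steps $\deg N<4$, so $Nf/L=N/(M+Nf)$ has negative degree, and $P=[(M+Nf)/L]=[M/L]$. We obtain the following values for $T^jF$.
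\[
\begin{array}{c|cccccccc}
j&0&1&2&3&4&5&6&7\\ \hline
L&z^3&z^3+z&z&z&z^3+z&z^3&z^3&z^3+z\\
N&z^4+1&z^3&z^3+z&z&z&z^3+z&z^3&z^3\\
P&z+1&z&z^3&z^3&z&z&z&z
\end{array}
\]
Columns $1$ and $7$ carry the same equation. The sum $M/N$ of its roots has degree $1$, so only one root has negative degree. Hence $T^7F=TF$, and the successive values of $m$ are $1,(1,3,3,1,1,1)^*$, where the star marks a block repeated forever.

In the setting of Lemma~\ref{shift} we have $H_n(F)=0$ for $0<n<m$, because the first row vanishes. Together with \eqref{det}, this shows that $H_n(F)\ne0$ exactly when $n$ is a partial sum $0,1,2,5,8,9,10,11,\dots$ of the values of $m$. Therefore
\[
H(F)=(1,1,1,0,0,1,0,0,1,1)^*.
\]

\end{document}
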